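\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Cylinders in regular surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which del Pezzo fibrations contain a vertical cylinder, in every characteristic.
In positive characteristic the generic fiber is a regular surface over an imperfect field, and it need not be smooth or even geometrically reduced.
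We classify the regular two-dimensional Mori fiber spaces over an arbitrary field that contain a cylinder.
As a consequence, a regular projective surface over any field contains a cylinder if and only if it is birationally ruled.
This extends results of Dubouloz and Kishimoto in characteristic zero and of Sawahara over perfect fields.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $k$ be a field. A {\it variety} is an integral separated $k$-scheme of finite type; it is not assumed to be geometrically integral.
A {\it cylinder} in a variety $X$ is an open subset isomorphic to $Z\times\bA^1_k$ for some variety $Z$.
Cylinders in projective varieties govern the additive group actions on their affine cones (see \cite{KPZ} and the survey \cite{CPPZ}).
A variety containing a cylinder is {\it ruled}, that is, birational to $Z\times \bP^1_k$ for some $Z$. The converse already fails for some complex del Pezzo surfaces with Du Val singularities (\cite{CPW}).

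The minimal model program leads one to look for cylinders in Mori fiber spaces, and in particular for those which respect the fibration.

\begin{definition}[\cite{DK}]
Let $\varphi:X\to Y$ be a dominant morphism of varieties.
A cylinder $U\simeq Z\times\bA^1_k$ in $X$ is {\it vertical} if $\varphi|_U$ factors through the projection to $Z$.
\end{definition}

An open immersion defined over $k(Y)$ spreads out over a dense open subset of $Y$. This gives the following fact, in any characteristic.

\begin{lemma}[{\cite[Lemma 3]{DK}}]\label{spread}
The morphism $\varphi$ admits a vertical cylinder if and only if its generic fiber $X_\eta$ contains a cylinder over $k(Y)$.
\end{lemma}

Dubouloz and Kishimoto \cite{DK} proved that a smooth del Pezzo surface of Picard rank one over a field of characteristic zero contains a cylinder exactly when it has degree at least $5$ and a rational point.
Sawahara treated minimal weak del Pezzo surfaces of Picard rank two in characteristic zero \cite{S1}. He then treated minimal geometrically rational surfaces over perfect fields, and showed that over such fields the existence of a cylinder is a birational property of smooth projective surfaces \cite{S2}.

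These results do not apply to fibrations in positive characteristic, because $k(Y)$ is then imperfect whenever $\dim Y>0$.
Even for smooth $X$, the generic fiber is only regular. It can be geometrically non-normal or geometrically non-reduced, and a regular del Pezzo surface can have $H^1(\sO)\neq0$ (\cite{Mad}).
One cannot pass to the perfect closure either: a regular cubic surface without cylinders may contain $\bA^2$ after a purely inseparable extension (Example \ref{cubic}).
We therefore consider the following problem.

\begin{prob}\label{prob}
Let $k$ be an arbitrary field.
\begin{enumerate}
\item Which regular two-dimensional Mori fiber spaces over $k$ contain a cylinder?
\item Is the existence of a cylinder a birational property of regular projective surfaces over $k$?
\end{enumerate}
\end{prob}

\begin{definition}\label{mfs}
Let $S$ be a regular projective variety of dimension two with $H^0(S,\sO_S)=k$.
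A morphism $\pi:S\to B$ with $\pi_*\sO_S=\sO_B$ is a {\it Mori fiber surface} in either of the following cases:
\begin{itemize}
\item $B=\Spec k$, the Picard rank $\rho(S)$ is $1$, and $-K_S$ is ample. We then call $S$ a {\it del Pezzo surface of rank one}.
\item $B$ is a regular projective curve, $\rho(S)=2$, and $K_S$ has negative degree on the generic fiber. We then call $\pi$ a {\it Mori conic bundle}.
\end{itemize}
\end{definition}

Our first result answers Problem \ref{prob}(1).

\begin{theorem}\label{main1}
Let $\pi:S\to B$ be a Mori fiber surface over an arbitrary field $k$.
Then $S$ contains a cylinder if and only if at least one of the following holds:
\begin{enumerate}
\item $B$ is $\Spec k$ or $\bP^1_k$, and moreover $K_S^2\ge5$ and $S(k)\neq\emptyset$.
\item $S$ carries a Mori conic bundle, possibly different from $\pi$, which has a section.
\end{enumerate}
\end{theorem}

The second one answers Problem \ref{prob}(2).

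\begin{theorem}\label{main2}
A regular projective variety of dimension two over an arbitrary field contains a cylinder if and only if it is ruled.
\end{theorem}

By a {\it del Pezzo fibration} we mean a dominant projective morphism of varieties whose generic fiber is a del Pezzo surface of rank one in the sense of Definition \ref{mfs}.
Terminal Mori fiber spaces of relative dimension two are of this kind.

\begin{cor}\label{cor1}
Let $\varphi:X\to Y$ be a del Pezzo fibration over a field of any characteristic, and put $d:=K_{X_\eta}^2$.
Then $\varphi$ admits a vertical cylinder if and only if $d\ge5$ and $\varphi$ has a rational section. In this case $d\in\{5,6,8,9\}$.
\end{cor}

\begin{cor}\label{cor2}
Let $X$ be a smooth projective variety over an algebraically closed field of any characteristic.
Assume that there is a morphism $\alpha$ from $X$ to an abelian variety with $\dim X-\dim\alpha(X)\le2$.
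Then $X$ contains a cylinder if and only if it is ruled.
In particular, this holds for every smooth projective threefold with non-trivial Albanese variety.
\end{cor}

The cylinders that we construct in degrees $5$, $6$ and $8$ are those of \cite{DK}. There they are obtained from the configuration of $(-1)$-curves over the algebraic closure, which is not available here; we use three numerical identities instead.
For the converse we use the untwisting method of Iskovskikh \cite{Isk} and Corti \cite{Cor}.
The Sarkisov program for regular surfaces, with a classification of links and applications to rationality, is due to Bernasconi, Fanelli, Schneider and Zimmermann \cite{BFSZ}.
We prove directly the part of that theory which we need, and claim no novelty for it. What is new is the determination of the cylindrical surfaces over imperfect fields, including the non-smooth ones.

The article is organized as follows.
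In \S\ref{2} we collect facts on regular surfaces and prove the numerical identities.
Theorem \ref{main1} is proved in \S\ref{3}: cylinders are constructed in \S\ref{3-1}, and the necessity of the conditions is shown in \S\ref{3-2} and \S\ref{3-3}.
In \S\ref{4} we deduce Theorem \ref{main2} and the corollaries.
Appendix \ref{5} contains examples over imperfect fields.

\section{Preliminaries}\label{2}

In \S\ref{2} and \S\ref{3}, a {\it surface} is a regular projective variety $S$ of dimension two with $H^0(S,\sO_S)=k$.
Curves on $S$ are integral, and $K_S$ is a divisor of the dualizing sheaf.
Intersection numbers and Euler characteristics are computed over $k$.

\subsection{Basic properties of regular surfaces}\label{2-1}

Serre duality, the Riemann--Roch theorem and the Nakai--Moishezon criterion hold on $S$ in their usual forms.
For a curve $\Gamma\subset S$, let $d_\Gamma$ be the degree over $k$ of the field $H^0(\Gamma,\sO_\Gamma)$.
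The cohomology groups of line bundles on $\Gamma$ are vector spaces over this field. Hence, for every divisor $D$,
\begin{align}\label{adj}
d_\Gamma \mid D\cdot\Gamma,\qquad (K_S+\Gamma)\cdot\Gamma=-2\chi(\sO_\Gamma)\ge-2d_\Gamma ,
\end{align}
and the inequality is an equality whenever $(K_S+\Gamma)\cdot\Gamma<0$.
Recall also that an integral projective curve with $H^0(\sO)=L$ and $H^1(\sO)=0$ is isomorphic to $\bP^1_L$ if it has a line bundle of degree one over $L$.

Let $\sigma:Y\to S$ be the blow-up at a closed point $x$ of degree $r$, with exceptional curve $E$.
Then $Y$ is a surface, $\chi(\sO_Y)=\chi(\sO_S)$, and
\begin{align*}
E\simeq\bP^1_{k(x)},\qquad K_Y=\sigma^*K_S+E,\qquad E^2=K_Y\cdot E=-r,\qquad K_Y^2=K_S^2-r .
\end{align*}
We call $E$ a {\it $(-1)$-curve of degree $r$}.
Any two birational surfaces are dominated by a third one, and any birational morphism of surfaces is a composite of such blow-ups (\cite{Lip}).
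Consequently $\chi(\sO_S)$ and the existence of a $k$-rational point are birational invariants. In particular, a rational surface has $\chi(\sO_S)=1$ and $S(k)\ne\emptyset$. Here and below, rational means rational over $k$.

We use the cone and contraction theorems, combined with Castelnuovo's criterion, in the following form.

\begin{theorem}[\cite{Tan}, \cite{Lip}]\label{mmp}
Let $S$ be a surface. If $K_S$ is not nef, then it is negative on some extremal ray of $\NE(S)$.
Every $K_S$-negative extremal ray can be contracted, and the contraction is either a Mori fiber surface or the blow-up of a surface at a closed point.
In particular, a curve $E$ with $E^2<0$ and $K_S\cdot E<0$ is a $(-1)$-curve.
\end{theorem}

\begin{lemma}\label{up}
Let $S'\to S$ be a birational morphism of surfaces. If $S$ contains a cylinder, then so does $S'$.
\end{lemma}

\begin{proof}
The morphism is an isomorphism over the complement of finitely many closed points.
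Remove from the cylinder $Z\times\bA^1_k$ the fibers over $Z$ which contain these points.
\end{proof}

\subsection{Mori conic bundles}\label{2-2}

Let $\pi:S\to B$ be a Mori conic bundle.
Its generic fiber $S_\eta$ has $H^0(\sO)=k(B)$ and negative canonical degree, so it has $H^1(\sO)=0$ and canonical degree $-2$.
For a closed point $b\in B$ put $F_b:=\pi^*b$.
The numerical class $f:=F_b/\deg b$ does not depend on $b$; we call it the {\it fiber class}.
It is nef and spans an extremal ray of $\NE(S)$. Moreover,
\begin{align*}
f^2=0,\qquad K_S\cdot f=-2,\qquad D\cdot f=\deg (D|_{S_\eta})\in\bZ\quad\text{for every divisor }D.
\end{align*}

\begin{lemma}\label{conic}
The following assertions hold:
\begin{enumerate}
\item Every fiber $F_b$ is integral, and $\chi(\sO_S)=\chi(\sO_B)$.
\item $\pi$ has a section if and only if $D\cdot f$ is odd for some divisor $D$.
\item If $\pi$ has a section, then $S_\eta\simeq\bP^1_{k(B)}$, the surface $S$ contains a cylinder, and $K_S^2=8\chi(\sO_S)$.
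\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\rho(S)=2$, every component of $F_b$ is numerically proportional to $f$. Thus distinct components are disjoint. As $F_b$ is connected, we have $F_b=m\Gamma$ for a curve $\Gamma$.
By \eqref{adj} we have $K_S\cdot\Gamma=-2d_\Gamma$, so $\deg b=md_\Gamma$.
On the other hand $k(b)\subset H^0(\sO_\Gamma)$. Hence $m=1$ and $H^1(\sO_{F_b})=0$.
It follows that $R^1\pi_*\sO_S=0$, which gives $\chi(\sO_S)=\chi(\sO_B)$.

(2) If $D\cdot f$ is odd, then $D+jK_S$ has degree one on $S_\eta$ for some integer $j$.
By the Riemann--Roch theorem $S_\eta$ has a rational point, and its closure is a section. The converse is clear.

(3) Let $\Sigma$ be a section. Then $S_\eta\simeq\bP^1_{k(B)}$, so $S$ contains a cylinder by Lemma \ref{spread}.
The class $K_S+2\Sigma$ is orthogonal to $f$, hence is a multiple of $f$ and has square zero.
Therefore $K_S^2=-4(K_S+\Sigma)\cdot\Sigma=8\chi(\sO_B)$.
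\end{proof}

\subsection{Surfaces with two extremal contractions}\label{2-3}

Let $Y$ be a surface with $\rho(Y)=2$ such that $K_Y$ is negative on both extremal rays of $\NE(Y)$. Then $-K_Y$ is ample, so $e:=K_Y^2\ge1$.

\begin{lemma}\label{num}
The following assertions hold:
\begin{enumerate}
\item If the rays are spanned by fiber classes $f$ and $f'$, then
\[ e\,(f\cdot f')=8. \]
\item If they are spanned by a fiber class $f$ and a $(-1)$-curve $E$ of degree $r$, then $n:=E\cdot f$ is a positive integer and
\[ en^2=4r(n+1). \]
In particular $n+1$ divides $e$, and if $e=8$, then $n=r=1$.
\item If they are spanned by $(-1)$-curves $E$ and $E'$ of degrees $r$ and $r'$, then $u:=(E\cdot E')/r'$ is a positive integer and
\[ r'(eu^2-2ru-r)=r(e+r). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Intersecting with $f$ and $f'$ shows that $(f\cdot f')K_Y\equiv-2(f+f')$. Now intersect with $K_Y$.

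(2) We have $n>0$ because $E$ is not proportional to $f$. Intersecting with $f$ and $E$ shows that
\[ -K_Y\equiv\frac2nE+\frac{r(n+2)}{n^2}f. \]
Intersecting with $-K_Y$ gives the identity. Since $n+1$ is prime to $n^2$, it divides $e$.
For $e=8$ the identity reads $2n^2=r(n+1)$, so $n+1$ divides $2$.

(3) Let $\tau:Y\to S'$ be the contraction of $E'$, and put $\Gamma:=\tau(E)$. Then $\tau^*\Gamma=E+uE'$, so $u$ is the multiplicity of $\Gamma$ at the point $\tau(E')$. We have
\begin{align}\label{image}
\Gamma^2=r'u^2-r,\qquad -K_{S'}\cdot\Gamma=r+r'u,\qquad K_{S'}^2=e+r'.
\end{align}
Since $\rho(S')=1$, we have $\Gamma^2>0$ and $(K_{S'}\cdot\Gamma)^2=K_{S'}^2\,\Gamma^2$.
The first relation gives $u>0$, and the second expands to the required identity.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{3}

\subsection{Construction of cylinders}\label{3-1}

We begin with the case of Picard rank one. Nothing is assumed about $H^1(S,\sO_S)$ or about the base change of $S$ to the algebraic closure.

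\begin{prop}\label{rank1}
Let $S$ be a del Pezzo surface of rank one with $d:=K_S^2\ge5$ and $S(k)\ne\emptyset$.
Then $d\in\{5,6,8,9\}$, and $S$ contains a cylinder.
\end{prop}

Let $\sigma:Y\to S$ be the blow-up at any $k$-rational point, let $E\simeq\bP^1_k$ be the exceptional curve, and put $e:=K_Y^2=d-1\ge4$.

\begin{lemma}\label{ample}
The divisor $-K_Y$ is ample.
\end{lemma}

\begin{proof}
Otherwise there is a curve $\Gamma\ne E$ with $K_Y\cdot\Gamma\ge0$.
Write $\Gamma=\sigma^*\Gamma_0-mE$, where $\Gamma_0=\sigma(\Gamma)$, and put $c:=-K_S\cdot\Gamma_0>0$. Then $m\ge c$.
Since $\rho(S)=1$, the integer $\Gamma_0^2$ equals $c^2/d$, so $c\ge3$.
By \eqref{adj}, $d_\Gamma$ divides $E\cdot\Gamma=m$, and hence
\[ \frac{c^2}{d}-c-m^2+m=(K_Y+\Gamma)\cdot\Gamma\ge-2m. \]
Thus $c^2/d-c\ge m^2-3m\ge c^2-3c$. This gives $c\le 2d/(d-1)\le5/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank1}]
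By Lemma \ref{ample}, the second extremal ray of $Y$ can be contracted.

Suppose that the contraction is a Mori conic bundle.
Then $en^2=4(n+1)$ by Lemma \ref{num}(2), and $e\ge4$ forces $n=1$ and $d=9$.
Thus $E$ is a section and the base is $\bP^1_k$.
Each fiber is an integral curve of arithmetic genus zero on which $E$ has degree one, so $Y$ is a $\bP^1$-bundle over $\bP^1_k$.
As $E^2=-1$, we get $Y\simeq\bF_1$ and $S\simeq\bP^2_k$.

Suppose that the contraction is a birational morphism $\tau:Y\to S'$, with exceptional curve $E'$ of degree $r'$.
Lemma \ref{num}(3) gives $r'(eu^2-2u-1)=e+1$.
For $u\ge2$ we have $eu^2-2u-1\ge4e-5>e+1$. Hence $u=1$ and $r'(e-3)=e+1$.
Put $\Gamma:=\tau(E)$. By \eqref{image}, the possibilities are as follows:
\[
\begin{array}{|c|c|c|c|}\hline
d&r'&K_{S'}^2&-K_{S'}\cdot\Gamma\\ \hline
8&2&9&3\\
6&3&8&4\\
5&5&9&6\\ \hline
\end{array}
\]
This proves that $d\in\{5,6,8,9\}$, and that $S\simeq\bP^2_k$ when $d=9$.

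In the three remaining cases, $S'$ is a del Pezzo surface of rank one with a rational point, and $\Gamma$ contains the point $\tau(E')$.
Hence $S'\setminus\Gamma\simeq Y\setminus(E\cup E')$ is isomorphic to an open subset of $S$. It suffices to find a cylinder in $S'\setminus\Gamma$.

If $d=8$, then $S'\simeq\bP^2_k$ and $\Gamma$ is a line, so $S'\setminus\Gamma\simeq\bA^2_k$.

If $d=5$, then $S'\simeq\bP^2_k$ and $\Gamma$ is a conic birational to $\bP^1_k$.
Such a conic is smooth and has a rational point, so its equation is $xz=y^2$ in suitable coordinates.
The open subset $\{x\neq0,\ xz\ne y^2\}$ is isomorphic to $(\bA^1_k\setminus\{0\})\times\bA^1_k$.

If $d=6$, then $\Gamma^2=2$, and $\Gamma\simeq\bP^1_k$ because $u=1$.
Apply the case $d=8$ to $S'$ and a rational point of $\Gamma$.
We obtain a blow-up $Y_1\to S'$ and a morphism $\tau_1:Y_1\to\bP^2_k$, which is the blow-up at a point $y$ of degree two. The exceptional curve of $Y_1\to S'$ is mapped to a line $L$ through $y$.
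The strict transform $\Gamma_1\subset Y_1$ of $\Gamma$ satisfies $\Gamma_1^2=1$ and $-K_{Y_1}\cdot\Gamma_1=3$.
If $\tau_1(\Gamma_1)$ has degree $j$ and multiplicity $m$ at $y$, then
\[ j^2-2m^2=1,\qquad 3j-2m=3. \]
The only integer solution is $(j,m)=(1,0)$.
Hence $S'\setminus\Gamma$ contains the complement in $\bP^2_k$ of the two lines $L$ and $\tau_1(\Gamma_1)$, which is a cylinder.
\end{proof}

\begin{prop}\label{rank2}
Let $\pi:S\to\bP^1_k$ be a Mori conic bundle with $e:=K_S^2\ge5$. Then:
\begin{enumerate}
\item If $e=8$, then $S$ carries a Mori conic bundle with a section.
\item If $S(k)\neq\emptyset$, then $S$ contains a cylinder.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{conic}(3) we may assume that $\pi$ has no section. Let $F$ be the fiber over a rational point.
Since $\chi(\sO_S)=1$, we have $\chi(-K_S-F)=e-2>0$. Moreover $h^0(2K_S+F)=0$, because $(2K_S+F)\cdot F<0$.
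Hence $|-K_S-F|$ has a member.
By Lemma \ref{conic}(2), its horizontal part is a single curve $\Gamma$ of multiplicity one, with $\Gamma\cdot F=2$.
By Lemma \ref{conic}(1), its vertical part is a sum of fibers. Therefore
\[ -K_S\equiv\Gamma+jF\qquad\text{for some integer } j\ge1. \]
By \eqref{adj} we have $d_\Gamma\le2$ and $-2j=(K_S+\Gamma)\cdot\Gamma\ge-4$.
Thus $-K_S\cdot\Gamma=e-2j>0$. The displayed formula shows that $-K_S$ is positive on all other curves as well, so it is ample.

Consider the contraction of the second extremal ray.
If it is a Mori conic bundle with fiber class $f'$, then $e\,(F\cdot f')=8$ by Lemma \ref{num}(1).
As $F\cdot f'$ is an integer, it equals $1$. So this conic bundle has a section, and both assertions hold.

If it is a birational morphism $S\to S'$, then $e\neq8$, since otherwise the exceptional curve would be a section of $\pi$ by Lemma \ref{num}(2).
The surface $S'$ is a del Pezzo surface of rank one with $K_{S'}^2>5$.
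Hence (2) follows from Proposition \ref{rank1} and Lemma \ref{up}.
\end{proof}

Lemma \ref{conic}(3) and Propositions \ref{rank1} and \ref{rank2}(2) prove the ``if'' part of Theorem \ref{main1}.

\subsection{Links between Mori fiber surfaces}\label{3-2}

For the converse we single out a class of Mori fiber surfaces which is stable under links.

\begin{definition}
A Mori fiber surface $\pi:S\to B$ is {\it admissible} if one of the following holds:
\begin{itemize}
\item[(R)] $S$ is rational and $K_S^2\ge5$.
\item[(N)] $S$ is not rational, $B$ is a curve, $K_S^2=8\chi(\sO_S)$, and either $\pi$ has a section or $B\simeq\bP^1_k$.
\end{itemize}
\end{definition}

A {\it link} from a Mori fiber surface $\pi:S\to B$ to a Mori fiber surface $\pi':S'\to B'$ is one of the following:
\begin{itemize}
\item[(I)] $B$ is a point, $B'$ is a curve, and $S'$ is the blow-up of $S$ at a closed point.
\item[(II$_0$)] $B$ and $B'$ are points, and $S$ and $S'$ are obtained from a surface $Y$ with $\rho(Y)=2$ by contracting two distinct $(-1)$-curves.
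\item[(II$_1$)] $B=B'$ is a curve, and $S'$ is obtained from $S$ by blowing up a closed point and contracting the strict transform of the fiber through it.
\item[(III)] The inverse of a link of type (I).
\item[(IV)] $S=S'$, and $\pi$ and $\pi'$ are Mori conic bundles contracting different rays.
\end{itemize}
In every type except (II$_1$), Lemma \ref{num} applies to the surface of Picard rank two.

\begin{prop}\label{link}
If $\pi$ is admissible and there is a link from $\pi$ to $\pi'$, then $\pi'$ is admissible.
\end{prop}

\begin{proof}
First consider a link of type (II$_1$). Let $E$ and $E'$ be the extracted and the contracted curve, of degrees $r$ and $r'$.
The fiber containing them is $E'+mE$ for some $m\ge1$. Its image on $S'$ is integral by Lemma \ref{conic}(1), so $m=1$.
Intersecting this fiber with $E$ and with $E'$ gives $r=E\cdot E'=r'$.
Thus $K_S^2=K_{S'}^2$. The base and the generic fiber do not change, so $\pi'$ is admissible.
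From now on the link is of another type.

{\it Case {\rm(R)}.} We have to show that $K_{S'}^2\ge5$. This is clear for types (III) and (IV). Suppose that $K_{S'}^2\le4$.

For type (I), put $e:=K_{S'}^2$, and let $r$ be the degree of the blown-up point.
By Lemma \ref{num}(2), $n+1$ divides $e$, so $(e,n)$ is one of $(2,1)$, $(3,2)$, $(4,1)$ and $(4,3)$.
The number $r=en^2/(4n+4)$ is an integer only for $(e,n)=(3,2)$, where $r=1$.
Then $K_S^2=4$, a contradiction.

For type (II$_0$), put $e:=K_Y^2$, and write $K_S^2=e+r$ and $K_{S'}^2=e+r'\le4$.
Lemma \ref{num}(3), with the two curves interchanged, gives a positive integer $u$ with
\[ r\,g(u)=r'(e+r'),\qquad\text{where } g(u):=eu^2-2r'u-r'. \]
The function $g$ is increasing on the positive integers where it is positive. Its two smallest positive values are as follows:
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
(e,r')&(1,1)&(1,2)&(1,3)&(2,1)&(2,2)&(3,1)\\ \hline
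r'(e+r')&2&6&12&3&8&4\\ \hline
g(u)&2,\ 7&3,\ 10&4,\ 13&3,\ 11&4,\ 14&7,\ 20\\ \hline
r&1&2&3&1&2&\text{none}\\ \hline
\end{array}
\]
Every solution has $r=r'$, so $K_S^2=K_{S'}^2\le4$. This is again a contradiction.

{\it Case {\rm(N)}.} The link is of type (III) or (IV), so $K_S^2>0$.
Since $K_S^2=8\chi(\sO_S)$ and $\chi(\sO_S)=\chi(\sO_B)\le1$, we have $K_S^2=8$ and $\chi(\sO_S)=\chi(\sO_B)=1$.

For type (III), Lemma \ref{num}(2) shows that the exceptional curve is a section of $\pi$ isomorphic to $\bP^1_k$. Then $S$ is rational, a contradiction.

For type (IV), let $f$ and $f'$ be the two fiber classes. We have $f\cdot f'=1$ by Lemma \ref{num}(1).
Assume that $\pi'$ has no section; we must show that $B'\simeq\bP^1_k$.
The curve $B$ has no rational point, because the fiber over such a point would have intersection number $1$ with $f'$.
Hence $\pi$ has a section $\Sigma$ by (N).
By Lemma \ref{conic}(2), we have $\Sigma\cdot f'=2j$ for an integer $j$. Thus $\Sigma\equiv f'+2jf$.
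Since $\pi^*K_B\equiv-2f$, the divisor $D:=\Sigma+j\pi^*K_B$ satisfies $D\equiv f'$.

We have $\chi(D)=2$ and $h^0(K_S-D)=0$, so $D$ is linearly equivalent to an effective divisor.
That divisor is vertical for $\pi'$, and so it is a sum of fibers by Lemma \ref{conic}(1).
As its class is $f'$, it is the fiber over a rational point.
Finally $\chi(\sO_{B'})=\chi(\sO_S)=1$, so $B'\simeq\bP^1_k$.
\end{proof}

\subsection{Untwisting a ruling}\label{3-3}

The ``only if'' part of Theorem \ref{main1} will follow from the next proposition.

\begin{prop}\label{untwist}
Let $\pi_T:T\to B_T$ be a Mori fiber surface such that $T$ is ruled.
Then $T\simeq S$ for some admissible Mori fiber surface $\pi:S\to B$.
\end{prop}

We first fix some notation.
If $B_T$ is a point, put $A:=0$. Otherwise let $A$ be the pull-back of a divisor of large positive degree on $B_T$.
Then $M:=-K_T+A$ is ample.

Let $S$ be a surface with a fixed birational map to $T$. Choose a surface $W$ with birational morphisms $p:W\to T$ and $q:W\to S$ resolving this map, and put
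\[ M_S:=q_*p^*M. \]
This divisor is nef and does not depend on $W$. We have
\begin{align}\label{ram}
K_W+M_W=p^*A+R,
\end{align}
where $R$ is an effective divisor whose support is the whole exceptional locus of $p$.

For the blow-up $\sigma:Y\to S$ at a closed point $x$, write $M_Y=\sigma^*M_S-m_xE$. Then $m_x\ge0$.
Repeating this defines $m_y$ for all infinitely near points $y$ of $S$. Only the finitely many points blown up by $q$ can have $m_y>0$.
For a closed point $y\in E$, intersecting with the strict transform of $E$ on the blow-up at $y$ gives $m_x\deg x-m_y\deg y\ge0$.
Since $\deg y\ge\deg x$, it follows that
\begin{align}\label{prox}
m_y\le m_x .
\end{align}

Now let $\pi:S\to B$ be an admissible Mori fiber surface birational to $T$. Let $f$ be its fiber class if $B$ is a curve, and write
\[ M_S\equiv-\mu K_S+bf, \]
with the convention that $b=0$ and $f=0$ if $B$ is a point.
By \eqref{ram}, $K_S+M_S$ is the sum of a nef and an effective divisor.
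Intersecting it with $f$, or with $-K_S$ if $B$ is a point, gives $\mu\ge1$.

If $B$ is a curve, then $2\mu=M_S\cdot f$ is an integer.
If $B$ is a point, then $\mu K_S^2$ is an integer, and $K_S^2\in\{5,6,8,9\}$ by (R) and Proposition \ref{rank1}. In both cases
\begin{align}\label{disc}
360\mu\in\bZ,\qquad\mu\ge1 .
\end{align}
Finally, let $\nu$ be the number of points $x$ of $S$, including the infinitely near ones, with $m_x>\mu$.

\begin{lemma}\label{step}
If $\nu>0$ or $b<0$, then there is a link from $\pi$ to a Mori fiber surface whose invariants satisfy $(\mu',\nu')<(\mu,\nu)$ in the lexicographic order.
\end{lemma}

\begin{proof}
Assume that $\nu>0$. By \eqref{prox} there is a closed point $x$ of $S$ itself with $m_x>\mu$.
On the blow-up $Y$ at $x$ we have
\begin{align}\label{neg}
-\mu K_Y\equiv M_Y+(m_x-\mu)E-bf .
\end{align}

Suppose that $B$ is a point. Let $z$ span the extremal ray of $\NE(Y)$ which does not contain $E$.
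An ample class is a positive combination of $E$ and $z$, and $E^2<0$; hence $E\cdot z>0$.
Thus \eqref{neg} gives $-\mu K_Y\cdot z>M_Y\cdot z\ge0$, and the ray can be contracted.
If the contraction is a Mori conic bundle, then we have a link of type (I), and the last inequality says that $\mu'<\mu$.
If it is a birational morphism $\tau:Y\to S'$, then
\[ -\mu K_{S'}\equiv M_{S'}+(m_x-\mu)\tau_*E \]
with $\tau_*E$ ample. So we have a link of type (II$_0$) with $\mu'<\mu$.

Suppose that $B$ is a curve. Let $E'$ be the strict transform of the fiber through $x$.
Then ${E'}^2<0$ and $E\cdot E'>0$, and \eqref{neg} gives $-\mu K_Y\cdot E'>M_Y\cdot E'\ge0$.
Hence $E'$ is a $(-1)$-curve. Contracting it to a point $x'$ gives a link of type (II$_1$), and the last inequality says that $m_{x'}<\mu$.
We have $\mu'=\mu$, because $\mu$ is computed on the generic fiber.
The points of $S$ other than $x$ and the points of $S'$ other than $x'$, including the infinitely near ones, are both identified with those of $Y$. Hence $\nu'=\nu-1$.

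Assume now that $b<0$, so that $B$ is a curve.
The class $f$ is positive on the second extremal ray of $\NE(S)$, and hence so is $-\mu K_S\equiv M_S-bf$.
If the contraction of this ray is a birational morphism $\tau:S\to S'$, then $-\mu K_{S'}\equiv M_{S'}-b\tau_*f$ with $\tau_*f$ ample. This is a link of type (III) with $\mu'<\mu$.
If it is a Mori conic bundle with fiber class $f'$, then $2\mu'=M_S\cdot f'=2\mu+b\,(f\cdot f')<2\mu$. This is a link of type (IV).
\end{proof}

\begin{lemma}\label{NF}
If $\nu=0$ and $b\ge0$, then $S\simeq T$.
\end{lemma}

\begin{proof}
Factor $q$ into blow-ups at points $x_i$, and let $E_i$ be the total transforms on $W$ of the exceptional curves. Then
\begin{align}\label{can}
\mu K_W+M_W\equiv b\,q^*f+R',\qquad R':=\sum_i(\mu-m_{x_i})E_i\ge0 .
\end{align}
Let $\gamma$ be the fiber class of $\pi_T$ if $B_T$ is a curve, and let $\gamma:=-K_T$ otherwise.
Then $\gamma$ is nef, $K_T\cdot\gamma<0$ and $A\cdot\gamma=0$.
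Intersecting \eqref{can} with $p^*\gamma$ gives $(\mu-1)K_T\cdot\gamma\ge0$. Hence $\mu=1$ by \eqref{disc}.

Comparing \eqref{ram} with \eqref{can}, we get $R-R'\equiv b\,q^*f-p^*A$.
Since $R\cdot p^*A=R'\cdot q^*f=0$, it follows that
\[ (R-R')^2=b\,(R\cdot q^*f)+R'\cdot p^*A\ge0. \]
Write $R-R'=P-N$, where $P$ and $N$ are effective and have no common component.
Then $P$ is $p$-exceptional and $N$ is $q$-exceptional. So $(P-N)^2\le P^2+N^2<0$ unless $P=N=0$.
We conclude that $R=R'$ and $p^*A\equiv b\,q^*f$.

By the first equality, every $p$-exceptional curve is $q$-exceptional, so $q\circ p^{-1}:T\to S$ is a morphism.
By the second, $B$ is a curve whenever $B_T$ is. Thus $\rho(T)\le\rho(S)$, and this morphism is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{untwist}]
The surface $T$ is birational to $C\times\bP^1_k$ for a regular projective curve $C$.
We have $H^0(C,\sO_C)=k$, because $k$ is algebraically closed in $k(T)$.
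The product is smooth over $C$, hence regular. Its projection to $C$ is a Mori conic bundle, which is admissible by Lemma \ref{conic}(3).

Starting from it, apply Lemma \ref{step} as long as possible.
All the resulting Mori fiber surfaces are admissible by Proposition \ref{link}, so \eqref{disc} holds at every stage.
The process therefore stops, and Lemma \ref{NF} applies to the last surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The ``if'' part was proved in \S\ref{3-1}. Assume that $S$ contains a cylinder.
Then $S$ is ruled, so it carries an admissible Mori fiber structure by Proposition \ref{untwist}.

In case (R), we have $K_S^2\ge5$ and $S(k)\neq\emptyset$. If the given base $B$ is a curve, then it has a rational point and $\chi(\sO_B)=\chi(\sO_S)=1$, so $B\simeq\bP^1_k$. Thus condition (1) holds.

In case (N), either the admissible conic bundle has a section, or its base is $\bP^1_k$ and $K_S^2=8$. In the latter situation Proposition \ref{rank2}(1) applies. Thus condition (2) holds.
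\end{proof}

\section{Proof of Theorem \ref{main2}}\label{4}

Let $S$ be a regular projective variety of dimension two over $k$. If it contains a cylinder, then it is ruled.
Conversely, assume that $k(S)=K(t)$ for a subfield $K\supset k$ and a variable $t$.
The field $k':=H^0(S,\sO_S)$ is finite over $k$, so it is contained in $K$. Thus $S$ is ruled over $k'$.
A cylinder over $k'$ is also a cylinder over $k$, so we may assume that $k'=k$.

The canonical divisor of a ruled surface $T$ is not nef.
Indeed, some surface $W$ dominating $T$ birationally has a morphism to a curve whose generic fiber is a projective line. Its fibers are nef and $K_W$-negative, whereas $K_W$ is the sum of the pull-back of $K_T$ and an effective divisor.

Hence repeated use of Theorem \ref{mmp} gives a birational morphism from $S$ to a Mori fiber surface $T$.
By Proposition \ref{untwist}, $T$ carries an admissible structure.
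As in the proof of Theorem \ref{main1}, it therefore satisfies condition (1) or (2) of that theorem, and so it contains a cylinder.
By Lemma \ref{up}, $S$ contains a cylinder as well. This proves Theorem \ref{main2}. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
Rational sections of $\varphi$ correspond to $k(Y)$-rational points of $X_\eta$.
Since $\rho(X_\eta)=1$, condition (2) of Theorem \ref{main1} cannot hold for $X_\eta$.
The assertion now follows from Lemma \ref{spread}, Theorem \ref{main1} and Proposition \ref{rank1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Assume that $X$ is birational to $Z\times\bP^1_k$, and put $Y:=\alpha(X)$.
An abelian variety contains no rational curve, so $k(Y)\subset k(Z)$.
Hence the generic fiber of $X\to Y$ is a regular projective variety which is ruled over $k(Y)$, of dimension one or two.
In dimension one it is the projective line over $k(Z)$. In dimension two Theorem \ref{main2} applies.
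In both cases it contains a cylinder, and so does $X$ by Lemma \ref{spread}. The converse is clear.
\end{proof}

\appendix
\section{Examples over imperfect fields}\label{5}

Let $k$ be a field of characteristic $p>0$, and let $a\in k\setminus k^p$.
The first example shows that the cylindrical surfaces of rank one in Theorem \ref{main1} need not be smooth.

\begin{eg}
Let $p=5$. On the conic $\{[1:t:t^2]\}\subset\bP^2_k$, consider the closed point given by $t^5=a$.
Blow up this point. The strict transform of the conic is a $(-1)$-curve of degree one, and its contraction is a del Pezzo surface $S$ of rank one with $K_S^2=5$ and $S(k)\neq\emptyset$. Thus $S$ contains a cylinder.
One chart of the blow-up is $\{sv=t^5-a\}\subset\bA^3_k$, where $s$ is the affine equation of the conic. This chart is disjoint from the strict transform, and it is not smooth at $s=v=0$. Hence $S$ is not smooth.
\end{eg}

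The second example shows that cylinders do not descend along purely inseparable extensions.

\begin{eg}\label{cubic}
Let $p=3$ and
\[ S:=\{wx^2+xz^2+y^3+aw^3=0\}\subset\bP^3_k. \]
The only non-smooth point of $S$ is the closed point $x=z=y^3+aw^3=0$.
In the chart $w=1$ its maximal ideal is $\mathfrak m=(x,z,y^3+a)$, and the equation of $S$ does not lie in $\mathfrak m^2$. So $S$ is regular.

Over $k':=k(a^{1/3})$, put $y':=y+a^{1/3}w$. The equation becomes $wx^2+xz^2+{y'}^3=0$.
Hence the open subset $\{x\neq0\}$ of the normal surface $S_{k'}$ is isomorphic to $\bA^2_{k'}$, and its complement is a line.
In particular $\rho(S)=1$. Since $K_S^2=3$, Theorem \ref{main1} shows that $S$ contains no cylinder.
\end{eg}

\end{document}
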